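# A short proof of the uniformly effective Shafarevich conjecture over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a complex curve of genus $q$, there are at most $(gw)^{6000g^2w}$ non-isotrivial families of curves of genus $g\ge2$ that are smooth outside $s$ given points, where $w=2q+s$. This implies and improves Heier's theorem. The proof describes each family by a binary form and a few permutations, and then counts the chambers of one real hypersurface in the vector space of forms.

## 1. Introduction

Let $B$ be a smooth connected complex projective curve of genus $q\ge 0$, let $S\subset B$ consist of $s$ points, and let $g\ge2$. Put
$$U=B\setminus S,\qquad w=2q+s .$$
The group $\pi_1(U)$ is generated by $w$ elements.

A *family* is a non-isotrivial, relatively minimal fibration $f:X\to B$ in curves of genus $g$, where $X$ is a smooth projective surface and $f$ is smooth over $U$. Isomorphisms of families are taken over $B$.

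**Theorem.** *If $w\le2$ there are no families. If $w\ge3$, the number of isomorphism classes of families is at most*
$$(gw)^{6000\,g^2w}.$$

### Previous results

Finiteness is due to Parshin [P] and Arakelov [Ar]. Imayoshi and Shiga [IS] reproved it by showing that only finitely many monodromies occur (see also [Mc]). Caporaso [C] obtained an ineffective bound depending only on $(g,q,s)$.

Heier [H1, Theorem 1.2] gave the first effective uniform bound, an iterated exponential. His proof uses a Chow variety of curves in a Chow variety.

The simplest proof and best bound that I know of are in Heier's later note [H2], whose approach was developed further with Takayama [HT]. For $q\geq 2$, the logarithm of that bound has order
$$q^2g^5(g+q+s)^5\log(g+q+s).$$
Its proof uses positivity of direct images, an extension theorem for pluricanonical forms, the Kollár–Guerra count of components of Chow varieties, Parshin's bound for $K_X^2$, and Arakelov's rigidity theorem. Kong, Liu and Wang [KLW] recently took up the problem of finding a sharper bound.

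### What is new

The new ingredient is the counting method. It needs no projective embedding of the families and no Chow or Hilbert scheme, and it treats all $q$ at once. There are three steps.

1. The fibres of a family are covers of $\mathbb P^1$ branched at zeros of a binary form $R(b)$, and $R$ lies in a fixed vector space $V$ (§2).
2. There is a graph $\Gamma$ carrying $\pi_1(U)$ such that the forms in $V$ with distinct zeros along $\Gamma$ fall into few connected components (§3).
3. A component and a few permutations determine the monodromy, and the monodromy determines the family (§§4–5).

The argument is short because the forms along a path in $V$ need not come from families. So we never need equations for the set of families.

The bound is also new. For fixed $g$ its logarithm is $O(w\log w)$, which is optimal up to the factor $\log w$. In §6 we check this, and we verify that the bound is smaller than that of [H1] for every $(g,q,s)$.

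Describing a surface by a branch curve and permutations is a classical idea; see [Mo]. Bounding $K_X^2$ by topology goes back to [P]. The rigidity statement in §4 is due to [IS], and proving it through negative curvature is an idea found in [JY] and [AAS]. We prove what we need of all three. In particular, we do not assume the Parshin–Arakelov theorem.

### Results used

Besides textbook facts about curves, surfaces and their moduli, we use two classical results.

**(MT)** (Milnor–Thom; see [Mi].) *The zero set in $\mathbb R^n$ of a real polynomial of degree at most $d$ has at most $d(2d-1)^{n-1}\le(2d)^n$ connected components.*

**(WP)** *The Weil–Petersson metric on Teichmüller space $\mathcal T_g$ is Kähler and invariant under the mapping class group $\mathrm{Mod}_g$* [Ah]. *Its sectional curvature is negative, and its holomorphic sectional curvature is bounded above by a negative constant* [T, W1]. *Any two points are joined by a unique geodesic, which realizes their distance* [W2].

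## 2. Families as branched covers

In §§2–3 we assume $w\ge3$, so that $gw\ge6$.

By Riemann–Roch there is a nonconstant map $t:B\to\mathbb P^1$ of degree $e\le q+1\le w$. Fix one. Let $j$ be the least integer with $ej\ge45gw+q$. Then $ej<46gw$. Put $k=6g-6$ and
$$V=\Big\{R=\sum_{i=0}^k a_i\,x^iy^{k-i}\ :\ a_i\in H^0\big(B,\mathcal O(j\,t^*\infty)\big)\Big\}.$$
We regard the $a_i$ as rational functions, so $R(b)$ is a complex binary form whenever $t(b)\neq\infty$. We have
$$\dim_{\mathbb R}V\le2(k+1)(ej+1)<552\,g^2w. \tag{1}$$

**Lemma 1.** *For every family there are a rational map $\varphi:X\dashrightarrow\mathbb P^1$ and a form $R\in V$ such that, for all but finitely many $b\in U$:*

* *$R(b)$ has $k$ distinct zeros in $\mathbb P^1$;*
* *$\varphi$ is defined along the fibre $X_b$, and $\varphi:X_b\to\mathbb P^1$ has degree $2g-2$ and is unbranched outside these zeros.*

*Proof.* Choose two distinct fibres $F_1,F_2$ over $U$, write $F$ for their numerical class, and put $L=K_X+F_1+F_2$.

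*Step 1: $L^2\le15gw$.* Let $X_U=f^{-1}(U)$. The kernel of $H^2(X,\mathbb C)\to H^2(X_U,\mathbb C)$ is spanned by the classes of the components of $f^{-1}(S)$, which have type $(1,1)$. Hence $2p_g(X)\le b_2(X_U)$.

A cocycle is determined by its values on generators of $\pi_1(U)$, so $\dim H^1(U,R^1f_*\mathbb C)\le2gw$. The Leray spectral sequence then gives $b_2(X_U)\le1+2gw+1$, and therefore $p_g\le gw+1$. By Noether's formula,
$$K_X^2=10+10p_g-8h^{0,1}-h^{1,1}\le10gw+20.$$
Thus $L^2=K_X^2+8g-8\le15gw$.

*Step 2: every holomorphic $1$-form on $F_1$ extends to a section of $L$.* Consider the residue sequence
$$0\to K_X\to L\to K_{F_1}\oplus K_{F_2}\to0 .$$
The coboundary $\partial_i:H^0(K_{F_i})\to H^1(K_X)$ is Serre dual to the restriction $H^1(\mathcal O_X)\to H^1(\mathcal O_{F_i})$. The kernel of this restriction is
$$H^{0,1}(X)\cap\ker\big(H^1(X,\mathbb C)\to H^1(F_i,\mathbb C)\big).$$
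It does not depend on $i$, because $F_1$ and $F_2$ are isotopic in $X$. So $\partial_1$ and $\partial_2$ have the same image. Given $\eta_1\in H^0(K_{F_1})$, choose $\eta_2$ with $\partial_1\eta_1+\partial_2\eta_2=0$. Then $(\eta_1,\eta_2)$ lifts to $H^0(L)$.

*Step 3: the map and its ramification.* Take two holomorphic $1$-forms on $F_1$ with no common zero. Extend them to $\sigma_0,\sigma_1\in H^0(L)$, and put $\varphi=[\sigma_0:\sigma_1]$. The common zero set of $\sigma_0$ and $\sigma_1$ misses $F_1$, so it lies in finitely many fibres. On every other smooth fibre, $\varphi$ has degree $L\cdot F=2g-2$.

If an irreducible curve $C\subset X$ dominates $B$, then $0\le\deg(\varphi|_C)\le L\cdot C$. If $C$ lies in a fibre, then $L\cdot C=K_X\cdot C\ge0$ by relative minimality. So $L$ is nef.

The Wronskian $(\sigma_0\,d\sigma_1-\sigma_1\,d\sigma_0)\wedge df$ is a nonzero section of $2L+K_X-f^*K_B$. Its divisor $Z$ meets a general fibre $X_b$ in the ramification points of $\varphi|_{X_b}$. Numerically $Z\equiv3L-2qF$, so
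$$Z\cdot F=k,\qquad Z\cdot L\le3L^2\le45gw .$$

*Step 4: the form.* Take the components of $Z$ that dominate $B$, and let $D\subset B\times\mathbb P^1$ be the reduced closure of their image under $(f,\varphi)$. By Step 3, $D$ has degree at most $k$ over $B$ and at most $45gw$ over $\mathbb P^1$. Adding distinct new curves $B\times\{c\}$, we make the first degree exactly $k$ without changing the second.

Since $\operatorname{Pic}(B\times\mathbb P^1)=\operatorname{Pic}B\times\mathbb Z$, the curve $D$ is defined by a binary form of degree $k$ with coefficients in $H^0(B,M)$, for a line bundle $M$ of degree at most $45gw$. The bundle $\mathcal O(j\,t^*\infty)\otimes M^{-1}$ has degree at least $q$, so it has a nonzero section. Multiplying the form by this section gives $R$. ∎

## 3. Counting chambers

**Lemma 2.** *For every finite set $E\subset B$ there is a finite connected graph $\Gamma\subset U$, avoiding $E$ and the poles of $t$, such that $\pi_1(\Gamma)\to\pi_1(U)$ is surjective and the open set*
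$$\Omega=\{R\in V:\ \operatorname{Disc}R(b)\ne0\text{ for all }b\in\Gamma\}$$
*has at most $(gw)^{5520g^2w}$ connected components.*

*Proof.* *The graph.* Let $\Sigma\subset\mathbb C$ be the set of finite values that $t$ takes on $S$ and at its ramification points. By Riemann–Hurwitz,
$$|\Sigma|\le s+2q-2+2e\le2w.$$
Draw $2w+1$ horizontal and $2w+1$ vertical lines, avoiding $\Sigma\cup t(E)$, so that the points of $\Sigma$ lie in distinct bounded cells of the grid. There are at most $5w$ lines.

Let $G$ be the union of the boundaries of all the bounded cells, and put $\Gamma=t^{-1}(G)$. The map $\pi_1(G)\to\pi_1(\mathbb C\setminus\Sigma)$ is surjective, and $U'=t^{-1}(\mathbb C\setminus\Sigma)$ is a connected covering space of $\mathbb C\setminus\Sigma$. Hence $\Gamma$ is connected and $\pi_1(\Gamma)$ surjects onto $\pi_1(U')$. That group surjects onto $\pi_1(U)$, because $U'$ is $U$ minus a finite set.

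*The hypersurface.* The discriminant of a binary form of degree $k$ is homogeneous of degree $2k-2$ in its coefficients. Consider its norm
$$N_R(z)=\prod_{t(b)=z}\operatorname{Disc}R(b),$$
where the points $b$ are counted with multiplicity. This is a polynomial in $z$ of degree at most $m=ej(2k-2)$. Its coefficients are polynomials in $R$ of degree $e(2k-2)$.

Parametrize a line of the grid as $z=\alpha+\beta\tau$ with $\tau\in\mathbb R$, and write
$$N_R(\alpha+\beta\tau)=P_1(\tau)+iP_2(\tau),\qquad P_1,P_2\in\mathbb R[\tau].$$
Take the resultant of $P_1$ and $P_2$ in formal degree $m$, which is a $2m\times2m$ determinant. Let $\Phi(R)$ be the product of these resultants over all the lines. Then $\Phi$ is a real polynomial on $V$, and
$$\deg\Phi\le5w\cdot2m\cdot e(2k-2)<10w\cdot46gw\cdot w\cdot(12g)^2=66240\,(gw)^3. \tag{2}$$

If $R\notin\Omega$, then $N_R$ vanishes at a point of some line. For that line $P_1$ and $P_2$ have a common root, so $\Phi(R)=0$.

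On the other hand, $\Phi$ is not identically zero. Take $R=(t-c)^j(x^k-y^k)$, with $c$ on none of the lines. Then $N_R$ is a nonzero multiple of $(z-c)^m$. For each line, $P_1+iP_2$ and $P_1-iP_2$ are nonzero multiples of $(\tau-\tau_0)^m$ and $(\tau-\bar\tau_0)^m$, with $\tau_0\notin\mathbb R$. They have no common root, even at infinity, so $\Phi(R)\neq0$.

*The count.* We have shown that $\{\Phi\ne0\}$ is a dense subset of $\Omega$. So $\Omega$ has at most as many components as
$$\{\Phi\ne0\}\cong\{(R,v)\in V\times\mathbb R:\ v\,\Phi(R)=1\}.$$
By (1) and (2), we may apply (MT) with $n\le552g^2w$ and $d=66240(gw)^3$. Since $2d\le6^7(gw)^3\le(gw)^{10}$, the lemma follows. ∎

## 4. The monodromy determines the family

Over $U$, a family is an oriented surface bundle. It has a monodromy $\rho:\pi_1(U)\to\mathrm{Mod}_g$, defined up to conjugacy.

**Lemma 3** (cf. [IS]). *If a family exists, then $w\ge3$. Two families with conjugate monodromies are isomorphic.*

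*Proof.* A family gives a nonconstant, $\rho$-equivariant holomorphic map $\Psi:\widetilde U\to\mathcal T_g$ from the universal cover of $U$. By (WP) and the Ahlfors–Schwarz lemma, $\widetilde U$ is neither $\mathbb C$ nor $\mathbb P^1$, so $w\ge3$. The same lemma shows that $\Psi$ is Lipschitz from the hyperbolic metric to the Weil–Petersson metric.

Given two families with conjugate monodromies, choose markings so that their maps $\Psi_1,\Psi_2$ are equivariant for the same $\rho$. Then $u=\operatorname{dist}(\Psi_1,\Psi_2)$ is a Lipschitz function on $U$. We show that $u=0$.

By (WP), $\operatorname{dist}$ is smooth off the diagonal of $\mathcal T_g\times\mathcal T_g$. The curvature is negative, so the second variation formula shows that its Hessian is nonnegative. It is positive on a vector $(v_1,v_2)$ unless both $v_i$ are tangent to the geodesic joining the two points.

A holomorphic map from a Riemann surface to a Kähler manifold is harmonic. Hence, where $u>0$, the Laplacian $\Delta u$ in a local coordinate is the sum of the values of this Hessian on $(\Psi_1',\Psi_2')$ and on $(i\Psi_1',i\Psi_2')$. If $\Psi_1'\ne0$, then $\Psi_1'$ and $i\Psi_1'$ are not tangent to the same geodesic. Therefore
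$$\Delta u\ge0\ \text{ where }u>0,\quad\text{with strict inequality if also }\Psi_1'\neq0. \tag{3}$$
As $u$ is continuous and nonnegative, it is subharmonic on all of $U$.

In a coordinate $z$ centred at a point of $S$, the Lipschitz bound gives $u=O(\log\log(1/|z|))$. Apply the maximum principle to $u+\varepsilon\log|z|$ and let $\varepsilon\downarrow0$. This shows that on a small punctured disc, $u$ is at most its maximum on the boundary circle. So $u$ attains a maximum on $U$, and it is constant. Since $\Psi_1$ is nonconstant, (3) forces $u=0$.

Thus $\Psi_1=\Psi_2$. Over $U$, both families are then the quotient of the same pullback of the universal curve by the same action of $\pi_1(U)$. The resulting holomorphic isomorphism is algebraic, since it is a section of the Isom scheme, which is finite over $U$ [DM, Theorem 1.11]. It extends over $B$ by uniqueness of relatively minimal models. ∎

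## 5. Proof of the Theorem

By Lemma 3 we may assume $w\ge3$. Take any finite collection of pairwise non-isomorphic families. It suffices to bound its size.

Choose $(\varphi,R)$ for each family by Lemma 1, and let $E$ be the union of the finite exceptional sets. Take $\Gamma$ and $\Omega$ from Lemma 2. All the chosen forms lie in $\Omega$.

Fix a wedge $\Lambda$ of $w$ circles and a map $\lambda:\Lambda\to\Gamma$ such that $\pi_1(\Lambda)\to\pi_1(U)$ is surjective. For $R\in\Omega$ put
$$W_R=\{(p,\xi)\in\Lambda\times\mathbb P^1:\ \xi\text{ is not a zero of }R(\lambda(p))\}.$$
The $k$ zeros are distinct and move continuously with $(p,R)$. So these spaces form a bundle of oriented $k$-punctured spheres over $\Lambda\times\Omega$. By homotopy invariance of bundles, the bundle $W_R\to\Lambda$ depends up to isomorphism only on the component of $\Omega$ containing $R$. For each component, identify all its bundles $W_R$ with one bundle $W$.

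For a family in our collection, let
$$Y=\{(p,a):\ p\in\Lambda,\ a\in X_{\lambda(p)},\ (p,\varphi(a))\in W_R\}.$$
By Lemma 1, $Y\to W_R\cong W$ is an unbranched covering of degree $2g-2$. The group $\pi_1(W)$ is generated by $k+w$ elements, $k$ from the fibre and $w$ from the base. A covering is given by one permutation for each generator. So the number of isomorphism classes of such coverings of $W$ is at most
$$\big((2g-2)!\big)^{k+w}\le\big((gw)^{2g}\big)^{3gw}=(gw)^{6g^2w}.$$

We claim that the component and the covering determine the family. They determine the oriented bundle $Y\to\Lambda$. Its fibre $F^\circ$ is a fibre $F$ of $X$ with finitely many points removed, and $F$ is recovered by filling in the punctures. Since $\pi_1(F^\circ)\to\pi_1(F)$ is surjective, the outer action of $\pi_1(\Lambda)$ on $\pi_1(F^\circ)$ determines its outer action on $\pi_1(F)$. The latter is the composite
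$$\pi_1(\Lambda)\twoheadrightarrow\pi_1(U)\xrightarrow{\ \rho\ }\mathrm{Mod}_g\hookrightarrow\operatorname{Out}\pi_1(F).$$
So $\rho$ is determined up to conjugacy in $\mathrm{Mod}_g$, and Lemma 3 proves the claim.

The collection therefore has at most
$$(gw)^{5520g^2w}\cdot(gw)^{6g^2w}\le(gw)^{6000g^2w}$$
members. ∎

## 6. The size of the bound

**The Theorem implies [H1, Theorem 1.2].** In this paragraph we use the notation of [H1]:
$$m=1250(gq+s),\qquad l=4m-3,\qquad d=5(2g-2),$$
$$M=\binom{5m-3}{m}-1,\qquad Q=ldM\binom{4ld+M}{M},\qquad A=\binom{ld+2}{2}^{Q}.$$
For $q\ge2$, Heier's bound has the form
$$T\binom{aT}{a-1}^{a(T^2+1)},$$
where $a=5(q-1)A$ and $T$ is a positive integer. So it is at least $A\ge2^Q$. Moreover $Q\ge M+1\ge2^m\ge m^5$. Since $g,w\le m/1250$,
$$\log_2\Big((gw)^{6000g^2w}\Big)\le6000\,g^3w^2<m^5\le Q .$$
Our bound is thus smaller than his auxiliary constant $A$.

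For $q\le1$, Heier's bound is a positive multiple, with factor at least $1$, of his bound for $(g,2,2s)$. Our bound increases with $w$, and $2q+s\le4+2s$. So these cases follow too.

**The exponent is nearly optimal in $w$.** Let $t:B\to\mathbb P^1$ be nonconstant, and let $S$ be any finite set containing $t^{-1}\{1,\dots,2g,\infty\}$. The equation
$$y^2=(x-t)(x-1)(x-2)\cdots(x-2g)$$
defines a family, with monodromy $\rho$ and hyperelliptic involution $\iota$. Its quadratic twists by the $2^{w-1}$ characters $\chi:\pi_1(U)\to\mathbb Z/2$ are also families. They have the same fibre $F$ over the base point, and their monodromies are $\rho\,\iota^\chi$.

An isomorphism from the twist by $\chi$ to the twist by $\chi'$ restricts to an automorphism of $F$ that conjugates $\rho\,\iota^\chi$ to $\rho\,\iota^{\chi'}$. This automorphism and $\chi$ determine $\chi'$. By Hurwitz's bound on $|\operatorname{Aut}F|$, there are at least $2^{w-1}/(84(g-1))$ non-isomorphic families. So for fixed $g$, the logarithm of a uniform bound must grow at least linearly in $w$.
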